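# A direct proof of the fundamental gap theorem on paths and hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jarret and Jordan proved that, among convex potentials on a path, constant potentials minimize the spectral gap of the Schrödinger operator. We prove this with three summations by parts and a completed square. The potential is never varied, and linear potentials need no separate treatment. We also give a short proof of their sharp bound for the hypercube. In both cases equality holds only for constant potentials.

## 1. Results and earlier work

A real sequence $W$ is *convex* if $W_{k+1}-2W_k+W_{k-1}\ge 0$ at every interior index $k$. Let $H=L+W$, where $L$ is a graph Laplacian and $W$ acts by multiplication. The *gap* $\Gamma=\lambda_2-\lambda_1$ is the difference between the two lowest eigenvalues.

**Theorem 1.** *Let $W_1,\dots,W_N$ be a convex potential on the path with $N\ge2$ vertices. Then*
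$$\Gamma\ \ge\ \mu:=2-2\cos(\pi/N),$$
*with equality if and only if $W$ is constant.*

**Theorem 2.** *Let $n\ge1$ and let $W_0,\dots,W_n$ be convex. Give each vertex of Hamming weight $k$ in the hypercube $\{0,1\}^n$ the potential $W_k$. On the space of functions of the Hamming weight, $H$ has gap $\Gamma\ge2$, with equality if and only if $W$ is constant.*

The restriction to functions of the weight is the same as in [1, Section IV], and it is necessary. For $n=2$ and $W=(0,0,t)$, the gap on the full space tends to $\sqrt2$ as $t\to\infty$.

**Earlier work.** Both inequalities are due to Jarret and Jordan [1], who follow Lavine's strategy for an interval [2]. They first use the Hellmann–Feynman formula to deform a convex potential into a linear one. They then show that the gap increases with the slope, by tracking the node of the second eigenvector and comparing interpolated values on its two sides. For the path this takes nine lemmas, a corollary, Cauchy interlacing and a node-separation theorem. The later continuum proof of Andrews, Clutterbuck and Hauer [3] also goes through linear potentials.

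Two later approaches use log-concavity of the ground state and lose a constant factor. Assuming log-concavity, Jarret and Jordan [4] obtain $4-4\cos\frac{\pi}{2N-1}$ on the path, which is asymptotic to $\mu/2$. Braida, Bermot and Apers [5] combine log-concavity with a Hardy inequality and recover the bounds of [1] up to constants. I know of no proof of the sharp path bound other than [1].

**What is new.** The proof of Theorem 1 works with one fixed potential. It sums the second difference of $W$ against an explicit nonnegative weight built from the two lowest eigenvectors. This replaces both stages of [1]: no eigenvalue is differentiated, no limit is taken, and no node is located. The equality case comes with no extra work.

For Theorem 2, the log-concavity step is due to [5], and its short proof is included. A maximum principle then gives the sharp constant and the equality case.

Besides the spectra of paths and cycles, we use only the following textbook fact [6].

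> **Oscillation theorem.** A real symmetric tridiagonal matrix with negative entries next to the diagonal has simple eigenvalues. Its lowest eigenvector $u$ can be chosen strictly positive. Its second eigenvector $v$ can be chosen with negative first entry and positive last entry, and it changes sign exactly once (ignoring zeros).

## 2. Proof of Theorem 1

A constant potential has gap $\mu$. If $N=2$, then $\Gamma=\sqrt{4+(W_2-W_1)^2}$ and the theorem is clear. So assume
$$N\ge3\qquad\text{and}\qquad \Gamma\le\mu .$$
In particular $0<\Gamma\le1$. We must show that $W$ is constant.

Take $u,v$ as in the oscillation theorem. To avoid boundary terms, extend $u,v,W$ to the cycle $\mathbb Z/2N\mathbb Z$ by the reflection $x_{1-k}=x_k$. Unmarked sums, inner products and norms are over this cycle. With $T_k=2+W_k-\frac12(\lambda_1+\lambda_2)$, the eigenvalue equations read, for every $k$,
$$u_{k-1}+u_{k+1}=\left(T_k+\tfrac\Gamma2\right)u_k,\qquad v_{k-1}+v_{k+1}=\left(T_k-\tfrac\Gamma2\right)v_k. \tag{1}$$

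Define
$$m_k=u_kv_k,\qquad w_k=u_kv_{k+1}-u_{k+1}v_k,\qquad s_k=u_kv_{k+1}+u_{k+1}v_k,$$
$$d_k=(W_{k+1}-W_k)\,w_k/\Gamma .$$
We will prove that $d=0$. From (1),
$$w_k-w_{k-1}=-\Gamma m_k,\qquad s_k+s_{k-1}=2T_km_k, \tag{2}$$
$$2(m_{k+1}-m_{k-1})=T_k(s_k-s_{k-1})+\tfrac\Gamma2(w_k+w_{k-1}). \tag{3}$$
To check (3), write its left side as
$$(u_{k+1}+u_{k-1})(v_{k+1}-v_{k-1})+(u_{k+1}-u_{k-1})(v_{k+1}+v_{k-1})$$
and substitute (1).

### Step 1. Two signs

*We have $w_k>0$ for $0<k<N$.* Reflection gives $w_{-k}=-w_k$, so $w_0=w_N=0$. By (2), $w_k=-\Gamma(m_1+\dots+m_k)$. The sequence $m_1,\dots,m_N$ starts negative, changes sign once, ends positive and has sum zero. Its proper partial sums are therefore negative.

*We have $T_j\ge0$ for $1<j<N$.* Suppose $T_j<0$. Then $W_j<\lambda_2$, and (1) gives $u_i<\frac\Gamma2u_j$ for $i=j\pm1$. The eigenvalue equation on the path gives $(\deg i+W_i-\lambda_1)u_i\ge u_j$, so
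$$W_i-\lambda_2>\frac2\Gamma-\Gamma-\deg i\ \ge\ 0\qquad(i=j\pm1).$$
The last inequality holds because either $N=3$, $\deg i=1$ and $\Gamma\le1$, or $N\ge4$ and $\Gamma\le2-\sqrt2<\frac23$. By convexity, $W_i>\lambda_2$ at every vertex $i\ne j$ of the path. Since $L\ge0$, every nonzero vector vanishing at $j$ has Rayleigh quotient greater than $\lambda_2$. This is false for $u_jv-v_ju$, which lies in the span of $u$ and $v$.

### Step 2. Three summations by parts

Let $(Kx)_k=x_{k-1}+2x_k+x_{k+1}$, so that $\langle x,Kx\rangle=\sum(x_k+x_{k+1})^2$. We claim that
$$\langle d,Ks\rangle\ge2\|d\|^2, \tag{4}$$
$$\sum d_k=\sum s_k, \tag{5}$$
$$4\langle d,s\rangle=\langle s,Ks\rangle+\langle w,Kw\rangle-4\langle m,Km\rangle. \tag{6}$$

*Proof of (4).* By Step 1 and reflection, the weight $T_kw_{k-1}w_k$ is nonnegative. It vanishes at $k=0,1,N,N+1$, the only places where the extended $W$ can fail to be convex. Hence
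$$0\le\sum(W_{k+1}-2W_k+W_{k-1})\,T_kw_{k-1}w_k=\Gamma\sum d_k\,(T_kw_{k-1}-T_{k+1}w_{k+1}).$$
By (2), the last bracket equals
$$T_k(w_k+\Gamma m_k)-T_{k+1}(w_k-\Gamma m_{k+1})=\Gamma\left(\tfrac12(Ks)_k-d_k\right).$$

*Proof of (5).* Since $\Gamma d_k=(T_{k+1}-T_k)w_k$, equation (2) gives
$$\Gamma\sum d_k=-\sum T_k(w_k-w_{k-1})=\Gamma\sum T_km_k=\Gamma\sum s_k .$$

*Proof of (6).* In the same way, using (2) and (3),
$$\begin{aligned}
\Gamma\langle d,s\rangle&=-\sum T_k(w_ks_k-w_{k-1}s_{k-1})\\
&=-\tfrac12\sum T_k\big[(w_k-w_{k-1})(s_k+s_{k-1})+(w_k+w_{k-1})(s_k-s_{k-1})\big]\\
&=\tfrac\Gamma4\langle s,Ks\rangle+\tfrac\Gamma4\langle w,Kw\rangle-\sum(w_k+w_{k-1})(m_{k+1}-m_{k-1}).
\end{aligned}$$
After shifting indices, the last sum is $\sum(w_{k-1}-w_{k+1})(m_k+m_{k+1})$. By (2) this equals $\Gamma\langle m,Km\rangle$.

### Step 3. Completing the square

Put $R=(4-\Gamma)I-K$. The eigenvalues of $K$ are $2+2\cos(\pi j/N)$ for $0\le j<2N$. On constants, $K=4$ and $R=-\Gamma$. On mean-zero vectors, $K\ge0$ and $R\ge\mu-\Gamma\ge0$. The latter is the discrete Wirtinger inequality: $\sum(x_{k+1}-x_k)^2\ge\Gamma\|x\|^2$ whenever $\sum x_k=0$.

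The vector $w$ has mean zero because it is odd, and $m$ has mean zero by (2). Apply the inequality to each, using $w_k-w_{k-1}=-\Gamma m_k$. This gives $a\le b\le c$, where
$$a=\|w\|^2,\qquad b=\Gamma\|m\|^2,\qquad c=\sum(m_{k+1}-m_k)^2 .$$
From the definition of $K$, equation (2), and $s_k^2=w_k^2+4m_km_{k+1}$, we have
$$\langle w,Kw\rangle=4a-\Gamma b,\qquad\langle m,Km\rangle=4\|m\|^2-c,\qquad\|s\|^2=a+4\|m\|^2-2c .$$
Therefore (6) yields
$$\begin{aligned}
4\langle d,s\rangle+\langle s,Rs\rangle&=(4-\Gamma)\|s\|^2+\langle w,Kw\rangle-4\langle m,Km\rangle\\
&=(8-\Gamma)(a-b)+(4-2\Gamma)(b-c)\ \le\ 0 .
\end{aligned}$$
Multiply by $4-\Gamma$, write $(4-\Gamma)I=K+R$, and use (4):
$$\begin{aligned}
0&\ge4\langle d,Ks\rangle+4\langle d,Rs\rangle+\|Rs\|^2+\langle Ks,Rs\rangle\\
&\ge4\|d\|^2+\|Rs+2d\|^2+\langle Ks,Rs\rangle .
\end{aligned} \tag{7}$$

By (5), $d$ and $s$ have the same orthogonal projection $\sigma$ onto the constants. The mean-zero parts contribute nonnegatively to the last two terms of (7), since $K$ and $R$ commute and are nonnegative on that subspace. As $\Gamma\le1$,
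$$\|Rs+2d\|^2+\langle Ks,Rs\rangle\ \ge\ \big((2-\Gamma)^2-4\Gamma\big)\|\sigma\|^2\ \ge\ -3\|\sigma\|^2\ \ge\ -3\|d\|^2 .$$
Thus (7) gives $\|d\|^2\le0$. Since $w_k>0$ for $0<k<N$, the potential $W$ is constant. ∎

## 3. Proof of Theorem 2

On functions of the weight $k\in\{0,\dots,n\}$,
$$(Hx)_k=(n+W_k)x_k-(n-k)x_{k+1}-kx_{k-1}.$$
Here and below, a term with an out-of-range index has coefficient zero and is omitted. Rescaling $x_k$ by $\binom nk^{1/2}$ makes this matrix symmetric, so the oscillation theorem applies. Let $u>0$ and $v$ be its first two eigenvectors, with $v_0<0<v_n$.

For $0\le k<n$ put
$$r_k=\frac{u_{k+1}}{u_k},\qquad P_k=(n-k-1)(r_k-r_{k+1}),\qquad Q_k=k\left(\frac1{r_k}-\frac1{r_{k-1}}\right).$$
The equation for $u$ reads $n+W_k-\lambda_1=(n-k)r_k+k/r_{k-1}$. Taking differences,
$$W_{k+1}-W_k=\frac1{r_k}-r_k-P_k+Q_k. \tag{8}$$

*The sequence $r$ is nonincreasing.* This statement and its proof are from [5]. Otherwise, take a maximal strictly increasing run $r_i<\dots<r_j$ with $i<j$. Then $P_i\le0\le Q_i$ and $Q_j\le0\le P_j$. By (8),
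$$W_{i+1}-W_i\ \ge\ \frac1{r_i}-r_i\ >\ \frac1{r_j}-r_j\ \ge\ W_{j+1}-W_j,$$
contrary to convexity. Hence $P_k,Q_k\ge0$ for all $k$.

We finish with the standard maximum principle for the increments of an eigenfunction of a birth–death chain (compare [7]). Let $f=v/u$ and $g_k=f_{k+1}-f_k$. The two eigenvalue equations give
$$\Gamma f_k=\frac{k}{r_{k-1}}\,g_{k-1}-(n-k)r_k\,g_k .$$
Taking differences, for $0\le k<n$,
$$\Gamma g_k=\left(r_k+\frac1{r_k}+P_k+Q_k\right)g_k+(n-k-1)r_{k+1}(g_k-g_{k+1})+\frac k{r_{k-1}}(g_k-g_{k-1}). \tag{9}$$
Choose $k$ maximizing $g_k$. The maximum is positive because $f_0<0<f_n$. Every term on the right of (9) is then nonnegative, so
$$\Gamma\ge r_k+\frac1{r_k}\ge2 .$$

If $\Gamma=2$, then (9) shows that $r_k=1$ at each maximizer $k$, and that the neighbours of $k$ in $\{0,\dots,n-1\}$ are maximizers too. So $r\equiv1$, and $W$ is constant by (8). Conversely, for constant $W$ the eigenvectors $1$ and $k-n/2$ have eigenvalues differing by $2$. ∎

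## 4. Where the weight comes from

This section is not used above. It explains the choice of weight in (4) through the continuum version of the argument, which is a single identity.

Let $V\in C^2[0,\ell]$. Let $u,v$ be real Neumann eigenfunctions of $-\frac{d^2}{dx^2}+V$ with eigenvalues $\lambda$ and $\lambda+\Gamma$, where $\Gamma>0$. Put
$$m=uv,\qquad w=uv'-u'v,\qquad F=u'v'-\left(V-\lambda-\tfrac\Gamma2\right)m .$$
Then $w$ and $m'$ vanish at both ends, and
$$w'=-\Gamma m,\qquad F'=\tfrac\Gamma2w-V'm,\qquad 2Fm=(m')^2-w^2-mm''.$$
Multiplying the middle equation by $w$ and integrating by parts gives $\int V'mw=\Gamma\int\big(w^2-(m')^2\big)$. Substituting $m=-w'/\Gamma$ and integrating by parts once more,
$$\Gamma^2\int_0^\ell w^2=\int_0^\ell(w'')^2+\frac12\int_0^\ell V''w^2 .$$

The function $w$ is not identically zero and vanishes at both ends, so $\int(w'')^2\ge(\pi/\ell)^4\int w^2>0$. For convex $V$ it follows that $\Gamma\ge\pi^2/\ell^2$. This is Lavine's Neumann bound [2], here for any two distinct eigenvalues.

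On the path, $w^2$ becomes $w_{k-1}w_k$. The extra factor $T_k$ produces the term $\|d\|^2$ in (4), which absorbs the lattice corrections in Step 3.

## References

1. M. Jarret and S. P. Jordan, *The fundamental gap for a class of Schrödinger operators on path and hypercube graphs*, J. Math. Phys. 55 (2014), 052104. arXiv:1403.1473.
2. R. Lavine, *The eigenvalue gap for one-dimensional convex potentials*, Proc. Amer. Math. Soc. 121 (1994), 815–821.
3. B. Andrews, J. Clutterbuck and D. Hauer, *The fundamental gap for a one-dimensional Schrödinger operator with Robin boundary conditions*, Proc. Amer. Math. Soc. 149 (2021), 1481–1493. arXiv:2002.06900.
4. M. Jarret and S. P. Jordan, *Modulus of continuity eigenvalue bounds for homogeneous graphs and convex subgraphs with applications to quantum Hamiltonians*, arXiv:1506.08475 (2015).
5. A. Braida, E. Bermot and S. Apers, *Log-concavity and tunneling: adiabatic quantum optimization for convex functions (with a spike)*, arXiv:2606.23614 (2026).
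6. F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, revised edition, AMS Chelsea, 2002, Chapter II.
7. M.-F. Chen, *Estimation of spectral gap for Markov chains*, Acta Math. Sinica (N.S.) 12 (1996), 337–360.
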